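\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\wti}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Characteristic classes of varieties with spherical orbits]
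{Characteristic classes of singular varieties with spherical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxim and Sch\"urmann wrote the motivic Chern class of a toric variety as a
combination of dualizing sheaves of orbit closures. We extend their formula to
every complex variety on which a connected reductive group acts with spherical
orbits. This includes all spherical varieties, torus actions of any complexity
and, for the trivial group, arbitrary varieties. The new terms are canonical
sheaves of degeneracy loci of vector fields and of invariant one-forms, with
explicit universal coefficients. For spherical varieties we also describe the
Du Bois complexes of orbits and obtain a formula for the Goresky--MacPherson
$L$-class. Finally, we show that the orbit formula characterizes spherical
homogeneous spaces, while its specialization to Chern classes holds for many
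more actions, including those on Schubert varieties and nilpotent orbit closures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{motivic Chern class} $mC_y(X)\in G_0(X)[y]$ of a complex variety $X$
was defined in \cite{BSY}. It is additive over partitions of $X$, and equals
$\sum_p[\Omega^p_X]y^p$ if $X$ is smooth. Its image $T_{y*}(X)$ under the Todd
transformation $td_*$ is the \emph{homology Hirzebruch class}. The normalized
class $\wh T_{y*}(X)$ is obtained by dividing the part of dimension $k$ by
$(1+y)^k$.

Let $X$ be a closed union of orbits $O_\sigma$ in a toric variety, and let
$V_\sigma$ be the closure of $O_\sigma$. Maxim and Sch\"urmann
\cite[Theorem 1.1]{MS} proved that
\begin{equation}\label{toric}
mC_y(X)=\sum_{O_\sigma\subset X}(1+y)^{\dim O_\sigma}\,[\omega_{V_\sigma}].
\end{equation}
This has since been made equivariant \cite{CMSS}, and extended to mixed Hodge
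modules which are constant along the orbits \cite{MS2}. Both extensions concern
toric varieties, where the logarithmic tangent bundle of a toric resolution is
trivial. In this paper we find the terms which have to be added to
\eqref{toric} when this bundle is no longer trivial.

Varieties may be reducible, non-normal and non-complete. Unless stated
otherwise, $G$ is a connected reductive group with Lie algebra $\fg$. An orbit
of $G$ is \emph{spherical} if a Borel subgroup has a dense orbit in it. For a
locally closed subvariety $Z\subset X$ of pure dimension, put
\[
\cK_Z:=\rho_*\omega_{\wti Z},
\]
where $\rho:\wti Z\to\ov Z\subset X$ is a resolution. This is the
Grauert--Riemenschneider canonical sheaf of $\ov Z$. It does not depend on
$\rho$, and it is the dualizing sheaf of $\ov Z$ if $\ov Z$ has rational
singularities. In particular, $\cK_{O_\sigma}=\omega_{V_\sigma}$. We set
$\cK_\emptyset=0$.

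\medskip
\noindent{\bf Motivic Chern classes of spherical varieties.}\\
Let $S$ be a smooth connected $G$-variety whose orbits all have dimension $e$.
Fix a general basis $\xi_1,\xi_2,\dots$ of $\fg$. Put $S_0:=S$ and, for
$1\le m\le e$,
\[
S_m:=\{x\in S\mid \xi_1(x),\dots,\xi_{e-m+1}(x)\in T_xS
\text{ are linearly dependent}\}.
\]
This locus is empty or of pure codimension $m$. Define
\[
a_{e,0}(y):=(1+y)^e,\qquad a_{e,m}(y):=(-y)^{m-1}(1+y)^{e-m}\quad(1\le m\le e).
\]

\begin{thm}\label{A}
Let $X$ be a $G$-variety with finitely many orbits, all of them spherical. Then
for every orbit $O$, of dimension $d$,
\begin{equation}\label{orbit}
mC_y([O\hookrightarrow X])=\sum_{m=0}^{d}a_{d,m}(y)\,[\cK_{O_m}]
\in G_0(X)[y].
\end{equation}
Hence $mC_y(X)=\sum_{O,m}a_{\dim O,m}(y)\,[\cK_{O_m}]$.
\end{thm}

This applies to every invariant closed subset of a spherical variety. If $G$ is
a torus, then $O_m=\emptyset$ for $m\ge1$, and we get back \eqref{toric}. The
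loci $O_m$ are Kiritchenko's Chern classes of $O$, see \cite{Ki}.

\begin{cor}\label{cor}
Let $X$ be as in Theorem \ref{A}.

\noindent$(a)$ If $X$ has Du Bois singularities, e.g., if $X$ is a normal
spherical variety, then
\[
td_*(X)=\sum_O td_*\big([\cK_O]+[\cK_{O_1}]\big).
\]
$(b)$ If $X$ is projective and $L$ is ample, then
\[
\chi\big(X,mC_y(X)\otimes L\big)
=\sum_{O,m}a_{\dim O,m}(y)\cdot h^0(X,\cK_{O_m}\otimes L).
\]
In particular, this polynomial is non-negative for $-1\le y\le0$.
\end{cor}

For toric varieties, $(b)$ is the weighted lattice point count of \cite{MS}.

\medskip
\noindent{\bf Infinitely many orbits, and arbitrary varieties.}\\
The finiteness assumption can be removed. Let $S$ be as above and put
$c:=\dim S-e$. Let $V$ be a finite-dimensional space of invariant one-forms on
$S$ whose values span the conormal space of the orbit at every point. Fix a
general basis $\alpha_1,\alpha_2,\dots$ of $V$. Consider partitions $\la$ with
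$\ell(\la)\le c$ non-zero parts, each at most $\dim V-c$, and put
\[
S_{m,\la}:=\big\{x\in S_m\ \big|\
{\rm rank}\big(\alpha_1(x),\dots,\alpha_{c-i+\la_i}(x)\big)\le c-i
\ \text{ for }1\le i\le c\big\}.
\]
This locus is empty or of pure codimension $m+|\la|$. Our main result is the
following.

\begin{thm}\label{B}
Let $X$ be any $G$-variety whose orbits are spherical. Then every finite
partition of $X$ into invariant locally closed subsets can be refined to a
finite partition into smooth connected invariant strata $S$, carrying spaces
$V$ as above, such that
\begin{equation}\label{general}
mC_y(X)=\sum_S\sum_{m,\la}(-1)^{|\la|}\,(-y)^{\max(m-1,0)}\,
(1+y)^{\dim S-m-\ell(\la)}\,[\cK_{S_{m,\la}}].
\end{equation}
If $G$ is a torus, then the loci $S_{0,\la}$ are invariant and the formula reads
\begin{equation}\label{torus}
mC_y(X)=\sum_S\sum_\la(-1)^{|\la|}(1+y)^{\dim S-\ell(\la)}\,[\cK_{S_{0,\la}}].
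\end{equation}
\end{thm}

Orbits of a torus are always spherical, and the torus may be trivial. So
\eqref{torus} applies to every torus action and to every variety. The condition
needed on the strata is given in Definition \ref{adm}. For a sch\"on subvariety
of a toric variety, invariant or not, one can use the components of its
intersections with the orbits (Example \ref{schon}). In general the partition is
not canonical, and we construct it by resolution of singularities.

At $y=-1$, the normalized Hirzebruch class only sees the one-column partitions,
and \eqref{torus} specializes to Huh's formula \cite{H1} for the Chern classes
of very affine varieties. A combinatorial description of the motivic Chern
classes of arrangement complements was recently given by Wang \cite{W}.

\medskip
\noindent{\bf Du Bois complexes, Hodge modules and $L$-classes.}\\
Let $X$ be as in Theorem \ref{A}. For an orbit $O$, put
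$\partial O:=\ov O\setminus O$ and
\[
I_O:=\{(x,\xi)\in O\times\fg\mid\xi(x)=0\}\subset X\times\fg.
\]
Let $\iota:X\to X\times\fg$ be the zero section. We write $\DB^p$ for the
graded pieces of the Du Bois complex, and $DR_y$ for the extension of $mC_y$ to
mixed Hodge modules. The twist $\cK_Z(\bV)$ of $\cK_Z$ by a local system $\bV$
with finite monodromy is recalled in Section \ref{mhm}.

\begin{thm}\label{C}
Let $X$ be as in Theorem \ref{A}.

\noindent$(a)$ For every orbit $O$ there is an isomorphism
\[
\bigoplus_p\DB^p_{\ov O,\partial O}[p]\simeq L\iota^*\cK_{I_O}
\quad\text{in } D^b_{\rm coh}(X).
\]
$(b)$ Let $\cM$ be a bounded complex of mixed Hodge modules on $X$ whose
cohomology sheaves are local systems with finite monodromy along the orbits,
e.g., $\cM=IC^H_X[-\dim X]$ for $X$ pure-dimensional. Put
$\bV_O^{i,p}:=\Gr^p_F\cH^i(\cM)|_O$. Then
\[
DR_y(\cM)=\sum_{O,m,i,p}(-1)^i(-y)^p\,a_{\dim O,m}(y)\,
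[\cK_{O_m}(\bV^{i,p}_O)].
\]
\end{thm}

For compact pure-dimensional $X$, the normalized intersection Hirzebruch class
at $y=1$ is the Goresky--MacPherson class $L_*(X)$. This was proved in
\cite{AMS} for toric and for simply connected projective spherical varieties,
and in general in the preprint \cite{L}. So for $X$ also as in Theorem \ref{A},
taking $\cM=IC^H_X[-\dim X]$ in $(b)$ gives
\[
L_*(X)=\sum_{O,m,i,p,k}(-1)^{i+p}\,2^{-k}\,a_{\dim O,m}(1)\;
td_k\big([\cK_{O_m}(\bV_O^{i,p})]\big).
\]

\medskip
\noindent{\bf The range of the orbit formula.}\\
The right-hand side of \eqref{orbit} is defined for any orbit, so one may ask
whether sphericity is needed. It is.

\begin{thm}\label{D}
A homogeneous space $O$ of $G$ satisfies \eqref{orbit} in all of its
equivariant embeddings if and only if it is spherical. If $O$ is not spherical,
the formula fails already at $y=0$ in some smooth projective embedding.
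\end{thm}

Ehlers' formula for the MacPherson Chern class of a toric variety is the case
$y=-1$ of the normalized version of \eqref{toric}. It extends much further.

\begin{thm}\label{E}
Let $G$ be any connected linear algebraic group, acting on $X$ with finitely
many orbits. Consider the condition
\begin{itemize}
\item[$(*)$] for each $x\in X$, the fixed points of a maximal torus of the
stabilizer $G_x$ which are close to $x$ lie in the orbit $Gx$.
\end{itemize}
If $(*)$ holds, then $c_*(1_O)=\sum_m[\ov{O_m}]$ in the integral Chow group for
every orbit $O$, so that
\begin{equation}\label{ehlers}
c_*(X)=\sum_{O,m}[\ov{O_m}].
\end{equation}
Conversely, if $X$ is smooth and projective, then \eqref{ehlers} implies $(*)$.
\end{thm}

Like \cite{MS}, we compute stratum by stratum on logarithmic models. The
triviality of the logarithmic tangent bundle is replaced by two Gauss maps and
two identities in the $K$-theory of Grassmannians. As in the toric case, our
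formulae reduce Hirzebruch classes to Todd classes of canonical sheaves of
subvarieties. We do not evaluate the latter combinatorially.

\section{Preliminaries}

\subsection{Motivic Chern classes and logarithmic models}
Let $S\subset X$ be smooth, connected and locally closed. A \emph{log model} of
$S$ over $X$ is a smooth connected variety $Y\supset S$, such that
$D:=Y\setminus S$ is a simple normal crossing divisor, together with a proper
morphism $\pi:Y\to X$ extending the inclusion. We abbreviate
$T_Y^{\log}:=T_Y(-\log D)$. For a vector bundle $E$ of rank $r$, put
\[
\Phi_y(E):=\sum_{p=0}^r y^{r-p}[\Lambda^pE].
\]
This class is multiplicative in short exact sequences. By
\cite[Proposition 2.2]{MS}, the class $mC_y([S\hookrightarrow X])$ is the
push-forward of $\sum_p[\Omega_Y^p(\log D)(-D)]y^p$. Since
$\Omega_Y^p(\log D)(-D)\simeq\omega_Y\otimes\Lambda^{\dim Y-p}T_Y^{\log}$, this
says that
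\begin{equation}\label{log}
mC_y([S\hookrightarrow X])=\pi_*\big([\omega_Y]\cdot\Phi_y(T_Y^{\log})\big).
\end{equation}

\subsection{General facts about spherical varieties}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. We use the
following results; see \cite{BB,Br2,Ti} for the first three.

\begin{itemize}
\item[(S1)] Every equivariant completion of a spherical orbit $O$ is dominated
by a smooth complete toroidal embedding $Y$. Its boundary has simple normal
crossings, and $\fg$ generates $T_Y^{\log}$. Moreover, there are a parabolic
subgroup $P=P^u\rtimes M\supset B$, with $M\supset T$, and an $M$-stable locally
closed subvariety $Z\subset Y$ meeting all orbits, with the following
properties. The group $[M,M]$ acts trivially on $Z$, and $Z$ is toric for a
quotient of $T$. The map $P^u\times Z\to Y$ is an open embedding, under which
the toric boundary of $Z$ corresponds to $Y\setminus O$.
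\item[(S2)] Conversely, let $Y$ be a smooth equivariant completion of an orbit
$O$, with simple normal crossing boundary. If $\fg$ generates $T_Y^{\log}$, then
$O$ is spherical.
\item[(S3)] (Vinberg--Kimelfeld) If $G/H$ is spherical, every eigenspace of $H$
in an irreducible $G$-module has dimension at most one.
\item[(S4)] (Alexeev--Brion \cite[Section 3]{AB}) Only finitely many conjugacy
classes of spherical subgroups occur as stabilizers in a given $G$-variety.
\end{itemize}

\subsection{Two identities on Grassmannians}
Let $\Gr$ be the Grassmannian of rank $r$ quotients of a vector space with basis
$v_1,\dots,v_n$. Let $Q$ be its universal quotient bundle, and
$\cO(1)=\det Q$. For a partition $\la$ inside the $r\times(n-r)$ rectangle, the
Schubert variety $\Sigma_\la$ is defined by the conditions that
$v_1,\dots,v_{r-i+\la_i}$ have rank at most $r-i$ in $Q$. It has codimension
$|\la|$ and rational singularities. Thus
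\[
\kappa_\la:=[\cK_{\Sigma_\la}\otimes\omega_{\Gr}^{-1}]
=(-1)^{|\la|}[\cO_{\Sigma_\la}]^\vee\in K^0(\Gr),
\]
where $\vee$ is the usual duality. The following identities are standard
Schubert calculus. We prove them in the form needed here.

\begin{lem}\label{grass}
In $K^0(\Gr)[y]$ we have
\begin{align}
\Phi_y(Q)&=\sum_{m=0}^r a_{r,m}(y)\,\kappa_{(1^m)},\label{gr1}\\
\Phi_y(Q^\vee)&=\sum_\la(-1)^{|\la|}(1+y)^{r-\ell(\la)}\,\kappa_\la.\label{gr2}
\end{align}
Here $\kappa_\la:=0$ if $\la$ does not fit into the rectangle.
\end{lem}

\begin{proof}
We may assume $0<r<n$. Let $1\le m\le r$ and $k:=r-m$, and let $\bP^k$ be the
space of lines in $\langle v_1,\dots,v_{k+1}\rangle$. The zero scheme of the
tautological section of $Q\boxtimes\cO_{\bP^k}(1)$ on $\Gr\times\bP^k$ is a
Grassmann bundle over $\bP^k$. It has codimension $r$ and resolves
$\Sigma_{(1^m)}$. By adjunction, the Koszul resolution and
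Grauert--Riemenschneider vanishing,
\[
\kappa_{(1^m)}=\sum_{p=0}^r(-1)^{r-p}\chi\big(\bP^k,\cO(p-k-1)\big)[\Lambda^pQ]
=\sum_{p=0}^r(-1)^{r-p}\binom{p-1}{k}[\Lambda^pQ],
\]
with $\binom{-1}{k}=(-1)^k$. Hence the coefficient of $[\Lambda^pQ]$ in
$\sum_{m\ge1}a_{r,m}\kappa_{(1^m)}$ is
\[
(-1)^{r-p}\sum_{k=0}^{r-1}\binom{p-1}{k}(1+y)^k(-y)^{r-1-k}.
\]
For $p\ge1$ this is $y^{r-p}$ by the binomial theorem. For $p=0$ it is the
geometric sum $y^r-(1+y)^r$. Adding the term $m=0$ gives \eqref{gr1}.

Next, $\Phi_y(Q^\vee)=[\cO(-1)]\cdot y^r\Phi_{1/y}(Q)$. So \eqref{gr1} yields
\begin{equation}\label{half}
\Phi_y(Q^\vee)=[\cO(-1)]\cdot\Big((1+y)^r\kappa_\emptyset
-y\sum_{m=1}^r(1+y)^{r-m}(-1)^m\kappa_{(1^m)}\Big).
\end{equation}
The reduced boundary $\partial\Sigma_\la$ is a Pl\"ucker hyperplane section of
$\Sigma_\la$, and
$[\cO_{\Sigma_\mu}]=\sum_{\la\supseteq\mu}[\cO_{\Sigma_\la}(-\partial\Sigma_\la)]$,
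see \cite[Section 4.3]{Br1}. Therefore
$[\cO_{\Sigma_\mu}(1)]=\sum_{\la\supseteq\mu}[\cO_{\Sigma_\la}]$. Dually,
\[
[\cO(-1)]\cdot(-1)^{|\mu|}\kappa_\mu=\sum_{\la\supseteq\mu}(-1)^{|\la|}\kappa_\la.
\]
So the coefficient of $(-1)^{|\la|}\kappa_\la$ in \eqref{half} is
\[
(1+y)^r-y\sum_{m=1}^{\ell(\la)}(1+y)^{r-m}=(1+y)^{r-\ell(\la)}.\qedhere
\]
\end{proof}

\begin{lem}\label{trans}
Let $Y$ be smooth and connected, with a simple normal crossing divisor $D$. Let
$\gamma:Y\to\mathbb G$ be a morphism to a product of Grassmannians, and let
$\Sigma\subset\mathbb G$ be a product of Schubert varieties defined by general
bases. Then the closure of $\gamma^{-1}(\Sigma)\setminus D$ has a resolution
$\nu:\wti Z\to Y$, transversal to the strata of $D$, such that
\[
\nu_*[\omega_{\wti Z}]
=[\omega_Y]\cdot\gamma^*[\cK_\Sigma\otimes\omega_{\mathbb G}^{-1}].
\]
\end{lem}

\begin{proof}
Changing the bases translates $\Sigma$ by a group acting transitively on
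$\mathbb G$. Fix a resolution $\wti\Sigma\to\Sigma$, translate it along with
$\Sigma$, and put $\wti Z:=Y\times_{\mathbb G}\wti\Sigma$. By Kleiman's theorem
\cite{Kl}, a general translate is transversal to $Y$ and to the strata of $D$.
So $\wti Z$ is empty or smooth of the expected dimension. By the same theorem,
the preimages of $D$ and of the exceptional locus are nowhere dense in $\wti Z$.
Thus $\wti Z$ is a resolution as claimed. The transversal square is
Tor-independent, and $\omega_{\wti Z/Y}$ is the pull-back of
$\omega_{\wti\Sigma/\mathbb G}$. The formula follows by base change and
Grauert--Riemenschneider vanishing.
\end{proof}

\section{Motivic Chern classes via degeneracy loci}

\subsection{Admissible strata}

\begin{df}\label{adm}
Let $S\subset X$ be a smooth connected invariant locally closed subset, and $V$
a finite-dimensional space of invariant one-forms on $S$. We call $(S,V)$
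\emph{admissible} if there is a log model $Y$ of $S$ over $X$ with the following
property. The vector fields in $\fg$ and the forms in $V$ extend to logarithmic
ones on $Y$, and the sequence
\[
\fg\otimes\cO_Y\longrightarrow T_Y^{\log}\longrightarrow V^\vee\otimes\cO_Y
\]
is exact in the fibre at every point.
\end{df}

Both maps then have constant rank, since their ranks are lower semicontinuous
and add up to $\dim S$. These ranks are the numbers $e$ and $c$ of the
Introduction.

\begin{prop}\label{key}
Let $(S,V)$ be admissible, with log model $Y$, and put
$b_{m,\la}:=(-1)^{|\la|}(1+y)^{c-\ell(\la)}a_{e,m}(y)$. The closures of the
$S_{m,\la}$ in $Y$ have resolutions $\nu:\wti Z_{m,\la}\to Y$, transversal to
the strata of $D$, such that
\begin{equation}\label{onY}
[\omega_Y]\cdot\Phi_y(T_Y^{\log})
=\sum_{m,\la}b_{m,\la}\;\nu_*[\omega_{\wti Z_{m,\la}}].
\end{equation}
Consequently,
$mC_y([S\hookrightarrow X])=\sum_{m,\la}b_{m,\la}\,[\cK_{S_{m,\la}}]$.
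\end{prop}

\begin{proof}
Let $\cF\subset T_Y^{\log}$ be the subbundle generated by $\fg$. The surjections
$\fg\otimes\cO_Y\to\cF$ and $V\otimes\cO_Y\to(T_Y^{\log}/\cF)^\vee$ define a
morphism $\gamma$ from $Y$ to a product of two Grassmannians. By
multiplicativity,
\[
\Phi_y(T_Y^{\log})=\gamma^*\big(\Phi_y(Q_1)\boxtimes\Phi_y(Q_2^\vee)\big).
\]
Expand the two factors by Lemma \ref{grass}. Since
$S_{m,\la}=S\cap\gamma^{-1}(\Sigma_{(1^m)}\times\Sigma_\la)$, Lemma \ref{trans}
gives \eqref{onY}. Now push forward to $X$, using \eqref{log} and
Grauert--Riemenschneider vanishing.
\end{proof}

\begin{example}\label{schon}
Let $X$ be a closed subvariety of a toric variety whose intersections with the
orbits are sch\"on in the sense of \cite{Te}. Let $S$ be a component of
$X\cap O_\sigma$. Its closure in a sufficiently fine toric resolution of
$V_\sigma$ is smooth and transversal to the orbits. The logarithmic cotangent
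bundle of this closure is then a quotient of that of the resolution, which is
trivial. So $S$ is admissible for the trivial group, with $V$ the restrictions
of the invariant forms on $O_\sigma$.

For instance, let $S$ be the complement of five general lines in $\bP^2$. The
closure of $S_{0,(1)}$ is a smooth conic, $S_{0,(1,1)}$ consists of three
points, and $S_{0,(2)}$ of one. Taking degrees gives the expected value
\[
\chi_y(S)=(1+y)^2+(1+y)+3+(1+y)=y^2+4y+6.
\]
\end{example}

\subsection{Spherical orbits}\label{sph}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Y_0$ be a smooth complete toroidal embedding of $O$. Let $Y$ be an
equivariant log resolution of the closure of $O$ in $X\times Y_0$ which is an
isomorphism over $O$. It is a log model of $O$ over $X$. If $f:Y\to Y_0$ is the
projection, the composition
\[
\fg\otimes\cO_Y\longrightarrow T_Y^{\log}\longrightarrow f^*T_{Y_0}^{\log}
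\]
is onto by (S1). So the second arrow is a surjection between bundles of equal
rank, hence an isomorphism, and the first arrow is onto. Thus $(O,0)$ is
admissible. Proposition \ref{key} gives \eqref{orbit}, and the formula for $X$
follows by additivity.
\end{proof}

\begin{example}
Let $O=SL_2/T$, the complement of the diagonal in $\bP^1\times\bP^1$. Then
$\ov{O_1}$ is a smooth curve of bidegree $(1,1)$, and $O_2$ consists of two
points. Formula \eqref{orbit} gives $\chi_y(O)=(1+y)^2-(1+y)-2y=y^2-y$.
\end{example}

\subsection{Existence of admissible partitions}
The next lemma is a weak form of a theorem of Luxton and Qu \cite{LQ}, and the
proof follows their idea.

\begin{lem}\label{base}
Every irreducible variety has a dense open subset $C$ with a smooth projective
completion $\ov C$ such that the boundary $\Delta$ has simple normal crossings
and $\Omega^1_{\ov C}(\log\Delta)$ is globally generated.
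\end{lem}

\begin{proof}
Take a smooth projective completion $\ov C$ of some dense open subset, with
simple normal crossing boundary $\sum\Delta_i$, and let $c:=\dim\ov C>0$. Choose
a very ample $L$ such that all $L(\Delta_i)$ are very ample. Add to the boundary
the divisors of $h^0(L)+c$ general sections $h_j$ of $L$, and of $c+1$ general
sections $h_{ij}$ of each $L(\Delta_i)$. By Bertini's theorem, the resulting
divisor $\Delta$ has simple normal crossings. In particular, at most $c$ of
these divisors pass through a given point $p$.

Let $\delta_i$ be the canonical section of $\cO(\Delta_i)$. Each branch of
$\Delta$ at $p$ has a local equation of the form $h_j/h_k$, $h_{ij}/h_{ik}$ or
$\delta_ih_j/h_{ik}$. These are units on $C:=\ov C\setminus\Delta$, so their
logarithmic differentials are global sections of $\Omega^1_{\ov C}(\log\Delta)$.
They span the possible residues at $p$. The $h_j$ which do not vanish at $p$
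span $H^0(\ov C,L)$, so the logarithmic differentials of their ratios span
$T_p^*\ov C$. Together, these forms generate $\Omega^1_{\ov C}(\log\Delta)$
at $p$.
\end{proof}

\begin{prop}\label{exist}
Let $X$ be an irreducible $G$-variety with spherical orbits. Every dense
invariant open subset $U\subset X$ contains a dense open subset $S$ which is
admissible for some $V$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a linear action.} By the equivariant Chow lemma and
the embedding theorem of Sumihiro \cite{Su}, there is a proper birational
equivariant map $X'\to X$, with $X'$ an invariant locally closed subset of
$\bP(W)$ for some $G$-module $W$. After shrinking $U$, we may regard it as a
smooth open subset of $X'$. It suffices to find $S\subset U$ which is admissible
in $\bP(W)$, since the part of its log model lying over $X'$ is then a log model
over $X$.

\emph{Step 2: enlarging the group.} Decompose $W=\bigoplus_{i=1}^NW_i$ into
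irreducible modules. Let $T_1:=(\bC^*)^N$ act by scaling the summands, and put
$\wh G:=G\times T_1$. By (S4), every point of $U$ is a $G$-translate of a point
of $\bP(W')$, where $W'$ runs over the eigenspaces of finitely many spherical
subgroups. By (S3), $W'=\bigoplus_i(W'\cap W_i)$ has summands of dimension at
most one. So $\bP(W')$ is a finite union of $T_1$-orbits, and $U$ is covered by
finitely many $\wh G$-orbits. After shrinking, $U$ lies in one of them, say
$\wh O=\wh G/\wh H$.

The fibres of the map $q:\wh O\to A:=\wh G/G\wh H$ are the $G$-orbits in
$\wh O$, and $A$ is a quotient torus of $T_1$. The fibres are permuted
transitively by $T_1$, so they are all spherical, of the same dimension $e$. The
union of their open $B$-orbits is an open orbit of $B\times T_1$. Hence $\wh O$
is spherical for $\wh G$. Moreover, $U=q^{-1}(C_0)$ for an irreducible locally
closed subset $C_0\subset A$.

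\emph{Step 3: completing $q$.} Complete the torus $A$ to a projective space
$\ov A$. By (S1), $\wh O$ has a smooth complete toroidal embedding $\wh Y$ which
maps to both $\bP(W)$ and $\ov A$. The map $\wh Y\to\ov A$ is surjective on
logarithmic tangent bundles, because the Lie algebra of $T_1$ generates
$T^{\log}_{\ov A}$. So this map is log smooth, and its relative logarithmic
tangent bundle $\wh\cF$ has rank $e$.

We claim that $\fg$ generates $\wh\cF$. Apply the local structure in (S1) to
$\wh G$, noting that $P^u\subset G$. Along the slice $Z$ we have
$T^{\log}_{\wh Y}=\mathfrak p^u\oplus T_Z^{\log}$, and $T_Z^{\log}$ is
trivialized by the Lie algebra of the torus of $Z$. Hence the vector fields of
$\mathfrak p^u\oplus\mathfrak t\subset\fg$ have constant rank along $Z$. At a
general point $z\in Z$ this rank is $\dim P^uTz=\dim Bz=e$. Thus $\fg$ generates
$\wh\cF$ along $Z$. The claim follows, since $Z$ meets every $\wh G$-orbit and
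$G$ is normal in $\wh G$.

\emph{Step 4: base change.} Choose $C\subset C_0$ and $\ov C$ as in Lemma
\ref{base}. The rational map $\ov C\dashrightarrow\ov A$ is given by units on
$C$, so its base ideal is monomial in the boundary components. It therefore
becomes a morphism after a toroidal modification of $\ov C$. Such a modification
replaces $\Omega^1_{\ov C}(\log\Delta)$ by its pull-back, so this bundle stays
globally generated.

Form $\wh Y\times_{\ov A}\ov C$ in the category of fine saturated log schemes.
It is complete and log smooth over $\ov C$, and its open stratum is
$S:=q^{-1}(C)$. By toroidal resolution \cite{Ka}, it has a log \'etale
modification $Y$ which is smooth, with simple normal crossing boundary
$Y\setminus S$. So $Y$ is a log model of $S$ over $\bP(W)$. The projections
$g:Y\to\wh Y$ and $f:Y\to\ov C$ give an exact sequence of vector bundles
\[
0\longrightarrow g^*\wh\cF\longrightarrow T_Y^{\log}\longrightarrow
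f^*T^{\log}_{\ov C}\longrightarrow0.
\]
The subbundle is generated by $\fg$, by Step 3. The dual of the quotient is
generated by $V:=f^*H^0(\ov C,\Omega^1_{\ov C}(\log\Delta))$, which consists of
invariant forms on $S$. Hence $(S,V)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take an irreducible component of $X$. It has a dense invariant open subset $U$
which misses the other components and lies in one part of the given partition.
Remove from $X$ the stratum $S\subset U$ given by Proposition \ref{exist}, and
repeat with the closed complement. A stratum which is admissible in a closed
subvariety is admissible in $X$. So noetherian induction gives a finite
partition into admissible strata. Proposition \ref{key} and additivity now yield
\eqref{general}.

If $G$ is a torus, only finitely many stabilizers occur in $S$. Their Lie
algebras vary continuously, so they are constant on $S$. Hence $S_m=\emptyset$
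for $m\ge1$, which gives \eqref{torus}. The loci $S_{0,\la}$ are invariant
because the forms in $V$ are.
\end{proof}

\subsection{Chern classes, Todd classes and Hirzebruch polynomials}

\begin{proof}[Proof of Corollary \ref{cor}]
If $X$ is Du Bois, then $mC_0(X)=[\cO_X]$ by \cite{BSY}. Since $a_{d,m}(0)$ is
$1$ for $m\le1$ and $0$ otherwise, $(a)$ follows (with $O_1=\emptyset$ for a
point). Part $(b)$ follows from the Grauert--Riemenschneider vanishing
$H^i(X,\cK_Z\otimes L)=0$ for $i>0$.
\end{proof}

\begin{rem}
The class $td_*[\cK_{S_{m,\la}}]$ has leading term $[\ov{S_{m,\la}}]$, of
dimension $\dim S-m-|\la|$. After normalization, its term in \eqref{general} is
therefore divisible by $(1+y)^{|\la|-\ell(\la)}$. Setting $y=-1$ gives, with
rational coefficients,
\[
c_*(X)=\sum_S\sum_{m,k}(-1)^k\,[\ov{S_{m,(1^k)}}].
\]
This combines the cycles of \cite{Ki} with those of \cite{H1}.
\end{rem}

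\section{Du Bois complexes and mixed Hodge modules}\label{mhm}

Throughout this section, $\pi:Y\to X$ is the log model of a spherical orbit $O$
constructed in Section \ref{sph}.

\subsection{The bundle of isotropy algebras}
The Koszul resolution below was used by Brion \cite{Br3} to prove vanishing
theorems on smooth log homogeneous varieties.

\begin{proof}[Proof of Theorem \ref{C}$(a)$]
Let $\wti I\subset Y\times\fg$ be the kernel of the surjection
$\fg\otimes\cO_Y\to T_Y^{\log}$. It is smooth, and $\pi\times{\rm id}$ maps it
properly and birationally onto $\ov{I_O}$. So
$R(\pi\times{\rm id})_*\omega_{\wti I}=\cK_{I_O}$.

On the other hand, $\wti I$ is the zero scheme of a regular section of the
pull-back of $T_Y^{\log}$. By adjunction, $\omega_{\wti I}$ is the pull-back of
$\omega_Y\otimes\det T_Y^{\log}=\cO_Y(-D)$. It is therefore resolved by a Koszul
complex with $\Omega_Y^p(\log D)(-D)\boxtimes\cO_\fg$ in degree $-p$. The
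differentials vanish along $Y\times\{0\}$, so base change gives
\[
L\iota^*\cK_{I_O}\simeq\bigoplus_pR\pi_*\Omega^p_Y(\log D)(-D)[p].
\]
Finally, $R\pi_*\Omega_Y^p(\log D)(-D)\simeq\DB^p_{\ov O,\partial O}$, because
$\pi$ is proper and restricts to an isomorphism over $O$; see \cite{Kov}.
\end{proof}

For a torus orbit, $I_O$ is the product of $O$ with a linear space. The
isomorphism then says that $\DB^p_{V_\sigma,\partial O_\sigma}$ is a sum of
$\binom{\dim O_\sigma}{p}$ copies of $\omega_{V_\sigma}$, which is
\eqref{toric} at the level of sheaves.

\subsection{Twisted coefficients}
Let $\bV$ be a local system on $Z$, with fibre $\bV_0$ and finite monodromy
group $\Gamma$. Let $Z'\to Z$ be the associated $\Gamma$-cover. Choose a smooth
$\Gamma$-variety $\wti Z'$, containing a resolution of $Z'$ as a dense open
subset, with a proper extension $\rho:\wti Z'\to X$ of the map to $Z$. We put
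\[
\cK_Z(\bV):=(\rho_*\omega_{\wti Z'}\otimes\bV_0)^\Gamma.
\]

\begin{proof}[Proof of Theorem \ref{C}$(b)$]
The sheaf $\cH^i(\cM)|_O$ underlies an admissible variation of mixed Hodge
structures. Let $\ov\cV^{\,i}$ be its Deligne extension to $Y$ whose residues
have eigenvalues in $(-1,0]$. Then $\ov\cV^{\,i}(-D)$ is the extension for
$(0,1]$. By \cite[Sections 5.1, 5.2]{MSS}, $DR_y(\cM)$ is the sum over all
orbits of the classes
\[
\sum_{i,p}(-1)^i(-y)^p\;\pi_*\Big([\Gr_F^p\ov\cV^{\,i}]\cdot
\sum_q[\Omega_Y^q(\log D)(-D)]y^q\Big).
\]
The inner sum is the left-hand side of \eqref{onY}. By the projection formula,
the class equals
\begin{equation}\label{twist}
\sum_{i,p,m}(-1)^i(-y)^p\,a_{\dim O,m}(y)\;
(\pi\nu)_*\big[\omega_{\wti Z_m}\otimes\nu^*\Gr_F^p\ov\cV^{\,i}\big].
\end{equation}

By rigidity, the variation becomes constant on a finite cover. So
$\bV_O^{i,p}$ is a local system with finite monodromy, and
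$\Gr_F^p\ov\cV^{\,i}$ is its Deligne extension. As $\nu$ is transversal to the
strata of $D$, the pull-back to $\wti Z_m$ is again the Deligne extension for
$(-1,0]$. Its tensor product with $\omega_{\wti Z_m}$ is the
$\Gamma$-invariant part of the direct image of $\omega_{\wti Z'}\otimes\bV_0$,
where $\wti Z'$ is chosen to dominate $\wti Z_m$; see \cite[Theorem 2.6]{Ko}. By
Grauert--Riemenschneider vanishing, the last factor in \eqref{twist} is
therefore $[\cK_{O_m}(\bV_O^{i,p})]$.

The intersection complex satisfies the hypothesis. Indeed, it is equivariant, so
its monodromy along an orbit $G/H$ factors through the finite group $\pi_0(H)$.
\end{proof}

\section{Beyond spherical orbits}

\subsection{Necessity of sphericity}

\begin{proof}[Proof of Theorem \ref{D}]
The argument of Section \ref{sph} proves \eqref{orbit} for spherical $O$ in any
embedding. Conversely, let $O$ be any homogeneous space. By equivariant
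resolution, $O$ has a smooth projective embedding $Y$, with simple normal
crossing boundary, on which the map $x\mapsto\fg/\fg_x$ extends to a morphism
$\gamma:Y\to\Gr$. The map $\fg\otimes\cO_Y\to T_Y^{\log}$ kills the pull-back of
the universal subbundle over $O$, hence everywhere. It thus factors through a
map $\phi:\gamma^*Q\to T_Y^{\log}$, which is an isomorphism over $O$.

Take $X=Y$. By \eqref{log}, the left-hand side of \eqref{orbit} is
$[\omega_Y]\Phi_y(T_Y^{\log})$. By \eqref{gr1} and Lemma \ref{trans}, the
right-hand side is $[\omega_Y]\Phi_y(\gamma^*Q)$. If they agree at $y=0$, then
$\det\gamma^*Q\simeq\det T_Y^{\log}$. Since $Y$ is projective, $\det\phi$ is then
a non-zero constant. So $\fg$ generates $T_Y^{\log}$, and $O$ is spherical
by (S2).
\end{proof}

\subsection{Ehlers' formula for actions with finitely many orbits}
Here the degeneracy loci may have excess components in the boundary of a log
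model. Condition $(*)$ ensures that these contribute nothing on $X$.

\begin{proof}[Proof of Theorem \ref{E}]
Replace $G$ by $G\times\bC^*$, with the second factor acting trivially. This
changes neither the loci $O_m$ nor $(*)$, and now every stabilizer contains a
non-trivial torus. Let $n:=\dim\fg$ and
\[
J:=\{(x,[\xi])\in X\times\bP(\fg)\mid\xi(x)=0\}.
\]
The part $J_O$ of $J$ over an orbit $O$ is a projective bundle of dimension
$n-1$. So the $\ov{J_O}$ are the irreducible components of $J$. Let
$\theta_k:CH_{n-1}(X\times\bP(\fg))\to CH_k(X)$ be given by intersecting with
$X\times\bP^k$, for a general linear subspace $\bP^k$, and pushing forward. As
in Lemmas \ref{grass} and \ref{trans}, $J_O\cap(X\times\bP^k)$ maps birationally
onto $O_{\dim O-k}$ if $k\le\dim O$. Hence
\begin{equation}\label{theta}
\sum_k\theta_k[\ov{J_O}]=\sum_m[\ov{O_m}].
\end{equation}

Assume $(*)$, and let $\pi:Y\to X$ be any equivariant log model of an orbit $O$
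of dimension $d$. The action defines a section $s$ of
$T_Y^{\log}\boxtimes\cO(1)$ on $Y\times\bP(\fg)$. Its zero scheme maps onto a
closed subset $J'\subset J$. Let $\zeta\in CH_{n-1}(J')$ be the push-forward of
the localized top Chern class of $s$, see \cite[Section 14.1]{Fu}. Then
\[
\sum_k\theta_k(\zeta)=\sum_k\pi_*\big(c_{d-k}(T_Y^{\log})\cap[Y]\big)=c_*(1_O),
\]
the last equality being Aluffi's formula \cite{Al}. The class $\zeta$ is a
combination of those $[\ov{J_{O'}}]$ for which $J_{O'}\subset J'$. The
coefficient of $[\ov{J_O}]$ is $1$, because $s$ is transversal over $O$. By
\eqref{theta}, it remains to show that $J_{O'}\not\subset J'$ for $O'\ne O$.

Let $x\in O'$ and let $R$ be a maximal torus of $G_x$. Choose
$\xi\in{\rm Lie}(R)$ which is not tangent to any proper subtorus, so that the
zeros of $\xi$ are the fixed points of $R$. Suppose that $(x,[\xi])\in J'$. Then
$\xi$ vanishes, as a section of $T_Y^{\log}$, at some $p\in\pi^{-1}(x)$. In
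particular $R$ fixes $p$. Choose local coordinates $z_i$ at $p$ which are
eigenvectors of $R$, such that $D=\{z_1\cdots z_r=0\}$. Then
$\xi=\sum_iw_iz_i\partial_{z_i}$ with constants $w_i$, and the vanishing in
$T_Y^{\log}$ means that $w_1=\dots=w_r=0$. So $R$ fixes the germ
$\{z_{r+1}=\dots=z_d=0\}$ pointwise, and this germ meets $O$ arbitrarily close
to $p$. Thus $x$ is a limit of fixed points of $R$ lying in $O$, contrary to
$(*)$. This proves the first assertion.

Now let $X$ be smooth and projective. The zero scheme of the corresponding
section of $T_X\boxtimes\cO(1)$ is supported on $J$, so it has the expected
dimension. Let $\mu_O\ge1$ be its multiplicity along $\ov{J_O}$. Applying the
maps $\theta_k$ gives
\[
c_*(X)=\sum_O\mu_O\sum_m[\ov{O_m}].
\]
If \eqref{ehlers} holds, taking degrees with respect to an ample class shows
that all $\mu_O=1$. So for each $x\in O$, the section is transversal at
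$(x,[\xi])$ for general $\xi\in\fg_x$. This means that $\xi$ acts invertibly on
$N:=T_xX/T_xO$. Then so does its semisimple part, which is tangent to a maximal
torus $R$ of $G_x$. Hence $N^R=0$. The smooth varieties $O^R\subset X^R$ thus
have the same tangent space at $x$, so they agree near $x$. This is $(*)$.
\end{proof}

\begin{example}
Condition $(*)$ holds for a Borel subgroup acting on a Schubert variety in a
flag variety. Indeed, every stabilizer contains a maximal torus of the Borel
subgroup, and such a torus has finitely many fixed points. So Theorem \ref{E}
represents the Chern class of each Schubert cell by an explicit effective cycle.
The effectivity of these classes was proved by Huh \cite{H2} for Grassmannians,
also using vector fields, and in \cite{AMSS} in general.

Condition $(*)$ also holds for $G\times\bC^*$ acting on the closure of a
nilpotent orbit. An $\mathfrak{sl}_2$-triple through $x$ gives a grading
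$\fg=\bigoplus\fg_i$ with $x\in\fg_2$, and a one-parameter subgroup of
$G\times\bC^*$ with fixed locus $\fg_2$. Since $[\fg_0,x]=\fg_2$, the orbit of
$x$ contains a neighbourhood of $x$ in $\fg_2$.
\end{example}

\begin{rem}
Condition $(*)$ does not imply \eqref{orbit} for all $y$. Let $B\subset PGL_2$
act on $\bP^2$, preserving a smooth conic and a point on it. There are four
orbits. Each of the three non-open ones contains exactly one of the three fixed
points of a maximal torus, so $(*)$ holds. The open orbit is
$O\simeq B\simeq\bC\times\bC^*$, and $O_m=\emptyset$ for $m\ge1$. Formula
\eqref{orbit} would give $\chi_y(O)=(1+y)^2$, whereas $\chi_y(O)=y(1+y)$. We do
not know whether \eqref{orbit} holds for all Schubert cells in their flag
varieties.
\end{rem}

\end{document}
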